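\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\H{\mathcal H}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\re{\mathop{\mathrm{Re}}\nolimits}
\def\supp{\mathop{\mathrm{supp}}\nolimits}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}[Theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{Non-stationary phase and the spectrum of\\ time changes for horocycle flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the known fact that every smooth time change of the horocycle
flow on a compact hyperbolic surface has purely absolutely continuous spectrum on the
functions of zero average. This contains the theorem obtained by R.~Tiedra de Aldecoa
under Kushnirenko's condition. The proof writes the resolvent as an oscillatory integral
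in the time of the unperturbed flow, and integrates by parts twice along geodesics.
\end{abstract}

\textbf{Mathematics Subject Classification:} 37A30, 37C10, 37D40.

\smallskip

\textbf{Keywords:} Horocycle flow, time change, absolutely continuous spectrum,
non-stationary phase.

\section{Introduction}

This note gives an elementary proof of a theorem of R.~Tiedra de Aldecoa
\cite[Thm.~4.2]{Tie12a} on the spectrum of time changes for horocycle flows.

Let $M$ be the unit tangent bundle of a compact hyperbolic surface. Write $\{h_r\}$ and
$\{g_s\}$ for the horocycle and geodesic flows, and $X_1$ and $X_2$ for their vector
fields. A smooth time change is the flow of $fX_1$, where $f\in C^\infty(M)$ is strictly
positive. A.~G.~Kushnirenko \cite{Kus74} proved that this flow is mixing if $f-X_2f>0$,
and B.~Marcus \cite{Mar77} removed that condition. A.~Katok and J.-P.~Thouvenot
\cite[Conj.~6.8]{KT06} conjectured that the spectrum is countable Lebesgue. The theorem
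of \cite{Tie12a} says that, under Kushnirenko's condition, the spectrum is purely
absolutely continuous apart from a simple eigenvalue at $0$.

Two kinds of proof are known, and both now apply to all smooth time changes. The first
\cite{Tie12a,Tie12b,Tie15} verifies the hypotheses of E.~Mourre's commutator theory
\cite{Mou81}, which then supplies a bound on the resolvent. The second is due to
G.~Forni and C.~Ulcigrai \cite{FU12}, and was freed from quantitative equidistribution
by L.~D.~Simonelli \cite{Sim16}. It computes the differential of the time-changed flow,
bounds the distortion of sheared geodesic arcs, deduces that correlations of coboundaries
are square-integrable, and concludes by Plancherel's theorem. This second approach has
also given the Lebesgue maximal spectral type \cite{FU12}, the countable multiplicity
\cite{FFK21}, and local bounds on spectral densities away from $0$
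\cite[Thm.~4]{Rav25}.

Our proof bounds the resolvent directly. We integrate along orbits with respect to the
\emph{horocycle} time $r$, so that the time-changed flow drops out of the formula. What
remains of it is a phase $\e^{-zT(x,r)}$, where $T(x,r)=\int_0^r\tau(h_qx)\,\d q$ and
$\tau=1/f$. The phase obeys the exact scaling law
\begin{equation}\label{eq_intro}
T(g_sx,\e^sr)=\int_0^r\e^s\tau(g_sh_qx)\,\d q.
\end{equation}
On the right, $g_s$ acts after $h_q$. Hence all derivatives in $s$ are visibly $O(r)$,
and the first one is bounded below by a multiple of $r$ for large $r$. Two integrations
by parts in $s$ produce the integrable factor $|zr|^{-2}$, and the theorem follows. No
commutator theory, tangent flow, distortion estimate or decay of correlations enters this
argument.

The results are not new, and several ingredients are borrowed. Averaging along geodesic
arcs goes back to \cite{Mar77,FU12}. Unique ergodicity replaces Kushnirenko's condition
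here as it does in \cite{Mar77,FU12,Tie12b}. The change of time variable and the scaling
law \eqref{eq_intro} are standard for ergodic integrals (see \cite[Sec.~3]{FU12} and
\cite[Lemma~7]{Rav21}). What is new, to our knowledge, is their use in the resolvent,
which reduces the theorem to one-dimensional non-stationary phase.

Section \ref{Sec_phase} recalls two classical facts, with their proofs. Section
\ref{Sec_abstract} proves the resolvent bound for a pair of flows on an arbitrary manifold
(Theorem \ref{thm_abstract}). It ends with a variant, not used afterwards, which recovers
the abstract result \cite[Thm.~3.5]{Tie12a} as well. Section \ref{Sec_horo} treats
horocycle flows (Theorem \ref{thm_main}).

\section{Non-stationary phase and resolvent bounds}\label{Sec_phase}

We begin with the usual estimate for an oscillatory integral without critical points.

\begin{Lemma}[Non-stationary phase]\label{lem_phase}
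Let $\theta\in C^3([0,1];\R)$ and $a\in C^2_{\rm c}((0,1))$ satisfy $\theta\ge0$,
$\theta'\ge\delta>0$ and $\|\theta\|_{C^3}+\|a\|_{C^2}\le B$. There is a constant $C$,
depending only on $\delta$ and $B$, such that
$$
\left|\int_0^1\e^{-\zeta\theta(s)}a(s)\,\d s\right|\le C\,|\zeta|^{-2}
\quad\hbox{whenever }\re\zeta>0.
$$
\end{Lemma}

\begin{proof}
Put $La:=(a/\theta')'$. After two integrations by parts, the integral becomes
$\zeta^{-2}\int_0^1\e^{-\zeta\theta}L^2a\,\d s$. Here $|\e^{-\zeta\theta}|\le1$, and
$L^2a$ is bounded in terms of $\delta$ and $B$.
\end{proof}

Next, let $H$ be a self-adjoint operator in a Hilbert space $\H$, whose scalar product is
linear in the second argument. For $u\in\H$ with spectral measure $\sigma_u$, and for
$\re z>0$, set
$$
c_u(t):=\big\langle u,\e^{itH}u\big\rangle,\qquad
R_u(z):=\int_0^\infty\e^{-zt}c_u(t)\,\d t=\int_\R\frac{\d\sigma_u(\xi)}{z-i\xi}\,.
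$$
Thus $R_u(z)=\langle u,(z-iH)^{-1}u\rangle$ is a matrix element of the resolvent.

\begin{Lemma}[Resolvent criterion]\label{lem_criterion}
Suppose that each $u$ in a dense subset of $\H$ satisfies a bound
\begin{equation}\label{eq_bound}
|R_u(z)|\le C_u\big(1+|z|^{-2}\big),\qquad\re z>0.
\end{equation}
Then the spectrum of $H$ on $\ker(H)^\perp$ is purely absolutely continuous.
\end{Lemma}

\begin{proof}
For such a $u$, and for $\lambda\ne0$ and $\varepsilon>0$, one has
$$
\frac{\sigma_u([\lambda-\varepsilon,\lambda+\varepsilon])}{2\varepsilon}
\le\int_\R\frac{\varepsilon\,\d\sigma_u(\xi)}{\varepsilon^2+(\lambda-\xi)^2}
=\re R_u(\varepsilon+i\lambda)\le C_u\big(1+\lambda^{-2}\big).
$$
So $\sigma_u$ gives no mass to a Borel set $N\subset\R\setminus\{0\}$ of Lebesgue measure
zero. The spectral projection of $N$ then vanishes on a dense set, hence on $\H$.
\end{proof}

\section{Resolvent bounds for time changes of abstract flows}\label{Sec_abstract}

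In this section $M$ is any smooth manifold, compact or not, and $\mu$ is the measure given
by a volume form. We consider two complete smooth flows $\{h_r\}$ and $\{g_s\}$ which
preserve $\mu$ and satisfy
\begin{equation}\label{eq_com}
g_s\circ h_r=h_{\e^sr}\circ g_s,\qquad r,s\in\R.
\end{equation}
Their vector fields $X_1$ and $X_2$, viewed as derivations, then satisfy $[X_1,X_2]=X_1$.

Let $f\in C^\infty(M)$ be positive, with $f$ and $\tau:=1/f$ bounded, and set
$$
T(x,r):=\int_0^r\tau(h_qx)\,\d q.
$$
For each $x$, the map $T(x,\cdot)$ is an increasing diffeomorphism of $\R$, and the flow
$\{\phi_t\}$ of $fX_1$ is given by $\phi_{T(x,r)}(x)=h_rx$. This flow preserves
$\tau\mu$, because $X_1$ is divergence-free for $\mu$. We denote by $H$ its self-adjoint
generator in $\H:=L^2(M,\tau\mu)$. That is, $\e^{itH}u=u\circ\phi_t$, and $Hu=-ifX_1u$
for $u\in C^\infty_{\rm c}(M)$. This is the operator called $\widetilde H$ in
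\cite{Tie12a}.

\begin{Assumption}[Time change]\label{ass_f}
In addition to the above,
\begin{enumerate}
\item[(i)] the functions $X_2f$, $X_2^2f$ and $X_2^3f$ are bounded,
\item[(ii)] there are $\delta>0$ and $r_0\ge1$ such that
$$
\frac1r\int_0^r(\tau+X_2\tau)(h_qx)\,\d q\ge\delta
\quad\hbox{for all }x\in M\hbox{ and }r\ge r_0.
$$
\end{enumerate}
\end{Assumption}

Since $\tau+X_2\tau=(f-X_2f)/f^2$, point (ii) follows at once from Kushnirenko's
condition $\inf(f-X_2f)>0$.

Fix $u\in C^\infty_{\rm c}(M)$ and put $w:=\tau u$. Fix also
$\chi\in C^\infty_{\rm c}((0,1))$ with $\int\chi=1$. To each $x\in M$ and $r>0$ we attach
a phase and an amplitude, both functions of $s\in[0,1]$:
$$
\theta_{x,r}(s):=\frac{T(g_sx,\e^sr)}r\,,\qquad
a_{x,r}(s):=\chi(s)\,\e^s\,\overline{w(g_sx)}\,w(g_sh_rx).
$$
The amplitude vanishes unless $x$ lies in the compact set
$K:=\bigcup_{s\in[0,1]}g_{-s}(\supp u)$.

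\begin{Lemma}[Phase and amplitude]\label{lem_uniform}
Under Assumption \ref{ass_f}, there is a constant $B$ such that
$\|\theta_{x,r}\|_{C^3}+\|a_{x,r}\|_{C^2}\le B$ for all $x\in M$ and $r>0$. Moreover,
$\theta_{x,r}>0$, and $\theta_{x,r}'\ge\delta$ if $r\ge r_0$.
\end{Lemma}

\begin{proof}
By \eqref{eq_com}, the substitution $q\mapsto\e^sq$ in the definition of $T$ gives
\eqref{eq_intro}. Differentiating under the integral sign, we get
\begin{equation}\label{eq_derivatives}
\theta_{x,r}^{(k)}(s)=\frac1r\int_0^r\e^s\big((1+X_2)^k\tau\big)(g_sh_qx)\,\d q.
\end{equation}
This is positive for $k=0$, and uniformly bounded for $k\le3$ by (i). For $k=1$ and
$r\ge r_0$, undoing the substitution and using (ii) gives
$$
\theta_{x,r}'(s)=\frac1r\int_0^{\e^sr}(\tau+X_2\tau)(h_qg_sx)\,\d q
\ge\e^s\delta\ge\delta.
$$
The bound on $a_{x,r}$ holds because $w$, $X_2w$ and $X_2^2w$ are bounded.
\end{proof}

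\begin{Lemma}[Averaging formula]\label{lem_formula}
Let $\psi:[0,\infty)\to\C$ be continuous and exponentially decaying. Then
\begin{equation}\label{eq_formula}
\int_0^\infty\psi(t)\,c_u(t)\,\d t
=\int_0^\infty\!\int_K\left(\int_0^1\psi\big(r\theta_{x,r}(s)\big)\,a_{x,r}(s)\,\d s\right)
\d\mu(x)\,\d r.
\end{equation}
\end{Lemma}

\begin{proof}
We have $c_u(t)=\int_M\overline{w(x)}\,u(\phi_tx)\,\d\mu(x)$. For fixed $x$, substitute
$t=T(x,r)$, so that $\phi_tx=h_rx$ and $\d t=\tau(h_rx)\,\d r$. The left-hand side of
\eqref{eq_formula} becomes
$$
\int_0^\infty\!\int_M\psi\big(T(x,r)\big)\,\overline{w(x)}\,w(h_rx)\,\d\mu(x)\,\d r.
$$
Now replace $(x,r)$ by $(g_sx,\e^sr)$. Since $g_s$ preserves $\mu$ and
$h_{\e^sr}g_sx=g_sh_rx$, this integral equals, for every $s\in[0,1]$,
$$
\int_0^\infty\!\int_M\psi\big(r\theta_{x,r}(s)\big)\,\e^s\,\overline{w(g_sx)}\,w(g_sh_rx)
\,\d\mu(x)\,\d r.
$$
Multiply by $\chi(s)$ and integrate in $s$. Fubini's theorem applies throughout, because
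$w$ has compact support and $T(x,r)\ge r\inf\tau$.
\end{proof}

\begin{Theorem}[Resolvent bound]\label{thm_abstract}
Under Assumption \ref{ass_f}, the bound \eqref{eq_bound} holds for every
$u\in C^\infty_{\rm c}(M)$. In particular, the spectrum of $H$ on $\ker(H)^\perp$ is
purely absolutely continuous.
\end{Theorem}

\begin{proof}
Take $\psi(t)=\e^{-zt}$ in \eqref{eq_formula}. By Lemma \ref{lem_uniform}, the inner
integral has modulus at most $B$ for all $r$. By Lemma \ref{lem_phase} with $\zeta=zr$,
it has modulus at most $C|zr|^{-2}$ for $r\ge r_0$. Therefore
$$
|R_u(z)|\le\mu(K)\left(Br_0+\frac C{|z|^2}\int_{r_0}^\infty\frac{\d r}{r^2}\right),
$$
which is \eqref{eq_bound}. The second claim follows from Lemma \ref{lem_criterion}.
\end{proof}

The rest of this section is not needed for Theorem \ref{thm_main}. The abstract theorem of
\cite{Tie12a} assumes no bound on $X_2^3f$. We can dispense with it too, by integrating by
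parts only once and ending with Plancherel's theorem, as in \cite{FU12}.

\begin{Proposition}[Two derivatives suffice]\label{prop_two}
The spectrum of $H$ on $\ker(H)^\perp$ is still purely absolutely continuous if the bound
on $X_2^3f$ is omitted from Assumption \ref{ass_f}.
\end{Proposition}

\begin{proof}
Lemma \ref{lem_formula} is unchanged, and Lemma \ref{lem_uniform} holds with $C^2$ in
place of $C^3$. Let $m:=\e\cdot\sup\tau$ and $\psi\in C^\infty_{\rm c}((mr_0,\infty))$,
and apply \eqref{eq_formula} to $\psi'$. Since $\theta_{x,r}\le m$, only $r\ge r_0$
contributes. For such $r$, dropping the indices $x,r$, we have
$$
\int_0^1\psi'(r\theta)\,a\,\d s=-\frac1r\int_0^1\psi(r\theta)\,(a/\theta')'\,\d s,
$$
and $(a/\theta')'$ is uniformly bounded. For fixed $x$ and $s$, the variable
$t=r\theta_{x,r}(s)=T(g_sx,\e^sr)$ satisfies $t\le mr$ and $\d t/\d r\ge\inf\tau$. Hence,
with constants independent of $\psi$,
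$$
\left|\int\psi'c_u\,\d t\right|
\le C\int_K\int_0^1\int_{r_0}^\infty\big|\psi\big(r\theta_{x,r}(s)\big)\big|\,
\frac{\d r}r\,\d s\,\d\mu(x)
\le C'\int|\psi(t)|\,\frac{\d t}t\,.
$$
As $u$ lies in the domain of $H$, the derivative $c_u'$ is bounded and continuous, and the
last estimate gives $|c_u'(t)|\le C'/t$ for $t>mr_0$. Since $c_u(-t)=\overline{c_u(t)}$,
we obtain $c_u'\in L^2(\R)$. But $c_u'$ is the Fourier transform of the finite measure
$i\xi\,\d\sigma_u(\xi)$, which therefore has a density. So $\sigma_u$ is absolutely
continuous on $\R\setminus\{0\}$, and we conclude by density as in Lemma
\ref{lem_criterion}.
\end{proof}

This contains \cite[Thm.~3.5]{Tie12a}. With the signs used in the commutator computations
of that paper, its hypotheses include $[X_1,X_2]=\kappa X_1$ and
$\inf(\kappa-X_2f/f)>0$ for a constant $\kappa$, and the boundedness of $f$, $1/f$,
$X_2f$ and $X_2^2f$. As $\log f$ is bounded along the orbits of $X_2$, we must have
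$\kappa>0$. Replacing $X_2$ by $X_2/\kappa$ gives \eqref{eq_com} and Kushnirenko's
condition. The further bounds on $X_1f$ and $X_1X_2f$ assumed there are not needed.

\section{The spectrum of time changes for horocycle flows}\label{Sec_horo}

We return to the unit tangent bundle $M$ of a compact connected surface of curvature $-1$,
with its normalised Liouville measure $\mu$. Let $\{h_r\}$ be either of the two horocycle
flows, and let $\{g_s\}$ be the geodesic flow, with its time reversed if necessary so that
\eqref{eq_com} holds. The theorem below does not depend on these conventions.

We use H.~Furstenberg's theorem \cite{Fur73} that $\mu$ is the only Borel probability
measure invariant under $\{h_r\}$. As for any uniquely ergodic flow on a compact space, it
follows that $\{h_r\}$ is ergodic and that, for each $\varphi\in C(M)$,
\begin{equation}\label{eq_ue}
\lim_{r\to\infty}\frac1r\int_0^r\varphi(h_qx)\,\d q=\int_M\varphi\,\d\mu
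\quad\hbox{uniformly in }x\in M.
\end{equation}

\begin{Theorem}\label{thm_main}
Let $f\in C^\infty(M)$ be strictly positive, and let $H$ be the self-adjoint generator in
$L^2(M,\mu/f)$ of the flow of $fX_1$. Then the kernel of $H$ consists of the constants,
and the spectrum of $H$ on their orthogonal complement is purely absolutely continuous.
\end{Theorem}

\begin{proof}
By compactness, $f$ and $\tau$ are bounded and Assumption \ref{ass_f}(i) holds. Since
$\{g_s\}$ preserves $\mu$, we have $\int_M(\tau+X_2\tau)\,\d\mu=\int_M\tau\,\d\mu>0$, so
\eqref{eq_ue} gives Assumption \ref{ass_f}(ii). Theorem \ref{thm_abstract} therefore
applies.

The constants clearly lie in $\ker(H)$. Conversely, if $Hu=0$, then
$$
0=\langle u,Hv\rangle=-i\int_M\overline u\,X_1v\,\d\mu
\quad\hbox{for all }v\in C^\infty(M).
$$
Applying this to $v\circ h_r$ shows that $\int_M\overline u\,(v\circ h_r)\,\d\mu$ does not
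depend on $r$. So $u$ is invariant under the horocycle flow, and it is constant by
ergodicity.
\end{proof}

The case $f-X_2f>0$ is \cite[Thm.~4.2]{Tie12a}. In that case Assumption \ref{ass_f}(ii)
holds without \eqref{eq_ue}, and the only dynamical input is the ergodicity of the
horocycle flow, which identifies the kernel.

\end{document}
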